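\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{statement}[lemma]{Statement}
\newtheorem*{thmlinear}{Theorem \ref{thm:linear}}
\newtheorem*{thmvamos}{Theorem \ref{thm:vamos}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
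\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title{Tropical ideals miss a Bergman fan, whatever its weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Draisma and Rinc\'on states that if two matroids have no
quasi-product of full rank, then the Bergman fan of their direct sum,
with weights one, is not the variety of a tropical ideal. We show that
the step of their proof which produces linear forms in the ideal is
false. When these linear forms exist, we prove the theorem in half a
page from the definitions. Without assuming them, we prove it for the
V\'amos matroid and $U_{2,3}$, and more generally whenever one of the
matroids has a V\'amos minor; in these cases we allow arbitrary weights.
We do not obtain the unconditional statement for all pairs of matroids.
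\end{abstract}

\maketitle

\section{Introduction}

An ideal in a polynomial ring over a field determines a matroid on the
monomials, which records their linear dependencies modulo the ideal. The
{\em tropical ideals} of Maclagan and Rinc\'on \cite{MR} keep this
matroid, together with a valuation on it, and discard the field. Each of
them has a variety, which is a finite weighted polyhedral complex whose
top-dimensional part is balanced \cite{MR,MR2}. Bergman fans of matroids
are among the simplest balanced complexes, so one is led to ask the
following.

\begin{question}
For which matroids is the Bergman fan the variety of a tropical ideal?
\end{question}

Draisma and Rinc\'on related this question to {\em quasi-products},
which play the role of tensor products for matroids. Their main theorem
reads as follows.

\begin{statement}[{\cite[Theorem 5.2]{DR}}] \label{st:DR}
If loopless matroids $M$ and $N$ of ranks $a$ and $b$ admit no
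quasi-product of rank $ab$, then the Bergman fan $\B(M \oplus N)$, with
all weights $1$, is not the variety of a tropical ideal.
\end{statement}

By a theorem of Las Vergnas \cite{LV}, the hypothesis holds for the
V\'amos matroid $V_8$ and the uniform matroid $U_{2,3}$.

The argument in \cite{DR} uses the weights for one purpose: to show, in
Proposition~5.7 there, that a suitably normalised ideal contains the
expected linear forms. That proposition is false. The ideal of a line and
a point in the projective plane is a counterexample; see
Example~\ref{ex:point}. A new proof therefore has to repair the argument
as well as simplify it. Our first result replaces the rest of the
argument by a direct one.

\begin{thmlinear}
Let $M$ and $N$ be loopless matroids of ranks $a$ and $b$, and let $I$ be
a tropical ideal with $V(I) \supseteq \B(M \oplus N)$. If the set of
variables has rank at most $a+b$ in the matroid of $I$, then $M$ and $N$
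have a quasi-product of rank $ab$.
\end{thmlinear}

The rank hypothesis is part of what \cite[Proposition 5.7]{DR} was meant
to supply. The proof needs no passage to a homogeneous ideal, no Hilbert
functions, no stable intersections, and no Nullstellensatz. Our second
result does without the rank hypothesis for the pair singled out in
\cite{DR}.

\begin{thmvamos}
No tropical ideal has variety equal, as a set, to
$\B(V_8 \oplus U_{2,3})$.
\end{thmvamos}

As the weights are arbitrary, this also answers the first question in
\cite[Section 6]{DR}. It implies Statement~\ref{st:DR} for every $M$ with
a $V_8$-minor and every $N$ (Corollary~\ref{cor:minor}). {\em For the
remaining pairs we fall short of Statement~\ref{st:DR}: we prove it only
under the rank hypothesis.} We know no counterexample to the statement
itself. Section~\ref{sec:remarks} shows why the obvious repair fails.

The closest later work is due to Anderson \cite{And}, whose Theorem~1.4
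characterises the tropical linear spaces that are varieties of tropical
ideals by the existence of all symmetric powers. Nakajima \cite{Nak}
shows that $V_8$ has no second symmetric power, and applies this
characterisation to $\B(V_8)$ with weights one. Anderson's theorem
contains Statement~\ref{st:DR}. We do not use it, and we have not
examined whether Example~\ref{ex:point} affects its proof.

\medskip
\noindent {\bf Sources of ideas.} Looking for the quasi-product among the
bilinear monomials is the idea of \cite{DR}, and
Lemma~\ref{lm:independent} is the easy half of
\cite[Proposition 3.2]{DR} combined with \cite[Lemma 3]{Yu}. For tropical
ideals viewed as matroids on a lattice, see \cite{AR}. The descent in
Lemma~\ref{lm:descent} is modelled on the geometric lemma of Bieri and
Strebel \cite{BS}. Lemma~\ref{lm:skew} adapts Las Vergnas's use of
$U_{2,3}$, in the form of Ingleton's inequality found by B\'erczi et al.\
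\cite[Theorem 3.16]{BGI}. The last step of Section~\ref{sec:vamos} was
suggested by the lemma of Ingleton and Main on three pairwise coplanar
lines \cite{IM}.

\section{Definitions and background on tropical ideals}

Let $R$ be the tropical semifield $\Rbar=(\RR \cup \{\infty\},\min,+)$ or
its sub-semifield $\BB=\{0,\infty\}$, and let $E$ be a finite set. We
identify Laurent monomials in the variables $x_e$, $e \in E$, with their
exponents in $\ZZ^E$. For $u \in \RR^E$ and $F \subseteq E$ we put
$u_F:=\sum_{e \in F} u_e$, $|u|:=u_E$, and
$\bfe_F:=\sum_{e \in F}\bfe_e$.

\begin{definition}
An ideal $I \subseteq R[x_e^{\pm 1} : e \in E]$ is a {\bf tropical ideal}
if, for every finite $S \subseteq \ZZ^E$, the elements of $I$ supported
in $S$ are the vectors of a valuated matroid on $S$. The underlying
matroids are the restrictions of a single matroid on $\ZZ^E$, the
{\bf matroid of $I$}. We write $r$ for its rank function.
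\end{definition}

Thus the supports of the elements of $I$ are precisely the finite unions
of circuits \cite[Section 2]{MR}. Since monomials are units, {\em the
matroid of $I$ is invariant under translations of $\ZZ^E$}.

\begin{definition}
For $w \in \RR^E$ and $f=\bigoplus_u c_u x^u \neq \infty$, let $\inn_w f$
be the Boolean sum of the $x^u$ for which $c_u+w \cdot u$ is minimal. The
{\bf initial ideal} $\inn_w I$ is generated by the $\inn_w f$ with
$f \in I$, and the {\bf variety} $V(I)$ is the set of $w$ for which none
of these is a monomial. The {\bf weight} of a maximal cell $\sigma$ of
$V(I)$ is the rank of the lattice of exponents orthogonal to $\sigma$ in
the matroid of $\inn_w I$, for general $w \in \sigma$.
\end{definition}

A tropical ideal of polynomials, as considered in \cite{DR}, generates a
tropical ideal of Laurent polynomials \cite[Lemma 2.1]{MR2}, with the
same variety in $\RR^E$ and the same weights. So nothing is lost by
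inverting the variables.

\begin{definition}
The {\bf Bergman fan} $\B(O)$ of a loopless matroid $O$ on $E$ is, as a
set, the collection of $w \in \RR^E$ such that $\{e : w_e \geq s\}$ is a
flat of $O$ for all $s \in \RR$.
\end{definition}

The following general facts are not needed in Section~\ref{sec:linear}.

\begin{theorem}[Maclagan--Rinc\'on] \label{thm:MR}
Let $I$ be a tropical ideal and $w \in V(I)$.
\begin{enumerate}
\item The ideal $\inn_w I$ is a tropical ideal over $\BB$. Its variety is
the star of $V(I)$ at $w$, that is, the set of $v$ with
$w+\eps v \in V(I)$ for all small $\eps>0$
\cite[Section 3]{MR}, \cite[Section 2]{MR2}.
\item For large $k$, the rank of $\{u \in \NN^E : |u| \leq k\}$ is a
polynomial in $k$ of degree $\dim V(I)$ \cite[Proposition 3.8]{MR},
\cite[Theorem 4.3]{MR2}.
\item Every coordinate projection of $V(I)$ is the variety of a tropical
ideal \cite[Theorem 4.7]{MR2}.
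\end{enumerate}
\end{theorem}

\section{Quasi-products from linear forms} \label{sec:linear}

\begin{definition}[\cite{LV}]
A {\bf quasi-product} of loopless matroids $M$ and $N$ is a matroid on
$E(M) \times E(N)$ whose restriction to each $E(M) \times \{j\}$ is $M$
and whose restriction to each $\{i\} \times E(N)$ is $N$, under the
evident identifications.
\end{definition}

The product of a basis of $M$ and a basis of $N$ spans every
quasi-product, as one sees by taking closures first in rows and then in
columns.

\begin{lemma} \label{lm:independent}
If $V(I) \supseteq \B(O)$ and $\beta$ is a basis of $O$, then $\ZZ^\beta$
is independent in the matroid of $I$.
\end{lemma}

\begin{proof}
Write $\beta=\{i_1,\dots,i_d\}$, and let $f \neq \infty$ involve only the
variables in $\beta$. Choose $w_{i_1}>\dots>w_{i_d}$ so general that $f$
has a unique minimal term. Extend $w$ to $E$ by $w_e:=w_{i_k}$, where $k$
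is least such that $\{i_1,\dots,i_k\}$ spans $e$. Then
$w \in \B(O) \subseteq V(I)$, so $f \notin I$.
\end{proof}

\begin{theorem} \label{thm:linear}
Let $M$ and $N$ be loopless matroids of ranks $a$ and $b$, and let $I$ be
a tropical ideal with $V(I) \supseteq \B(M \oplus N)$. If the set of
variables has rank at most $a+b$ in the matroid of $I$, then $M$ and $N$
have a quasi-product of rank $ab$.
\end{theorem}

\begin{proof}
We claim that the matroid of $I$ restricts to $O:=M \oplus N$ on the
variables. Independent sets of $O$ stay independent by
Lemma~\ref{lm:independent}. Let $C$ be a circuit of $O$, pick $e \in C$,
and extend $C \setminus e$ to a basis $\beta$. By the rank hypothesis,
$I$ contains a linear form $f \neq \infty$ in the variables
$\beta \cup e$. Suppose that $f$ involves $x_i$ with
$i \in \beta \setminus C$. The flat $F$ spanned by $\beta \setminus i$
contains $e$ but not $i$. So for $\lambda \gg 0$ the point
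$w=\lambda \bfe_F \in \B(O)$ has $\inn_w f=x_i$, which is impossible.
Hence $f$ is supported in $C$, and the claim follows.

By translation invariance, the monomials $x_ix_j$ with $i \in E(M)$ and
$j \in E(N)$ now form a quasi-product of $M$ and $N$. The $ab$ of them
with $i,j$ in a fixed basis of $O$ span it, and they are independent by
Lemma~\ref{lm:independent}.
\end{proof}

According to \cite[Proposition 5.7]{DR}, a homogeneous tropical ideal of
Boolean polynomials that is saturated with respect to the product of the
variables, and has variety $\B(O)$ with weights one, induces $O$ on the
variables. This would make the rank hypothesis harmless, but it is not
true.

\begin{example} \label{ex:point}
In $\CC[x_1,x_2,x_3]$ take
\[ \mathfrak l:=\langle x_1+x_2+x_3 \rangle, \qquad
\mathfrak p:=\langle x_1-x_2,\,x_2-x_3 \rangle, \]
and let $J$ be the tropicalisation of $\mathfrak l \cap \mathfrak p$ for
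the trivial valuation. It is homogeneous, and it is saturated because the
primes $\mathfrak l$ and $\mathfrak p$ contain no monomials. Its variety
is $\B(U_{2,3}) \cup \RR\one=\B(U_{2,3})$, where $\one=(1,1,1)$.

For $w \notin \RR \one$, some $x_i-x_j$ has a monomial as its initial
form, and multiplication by $x_i-x_j$ maps $\mathfrak l$ into
$\mathfrak l \cap \mathfrak p$. These two ideals therefore have the same
initial ideal at $w$ in the Laurent polynomial ring, so all weights of
$V(J)$ are $1$. Yet $J$ contains no linear form, since
$x_1+x_2+x_3 \notin \mathfrak p$. The variables have rank $3$ instead
of~$2$.
\end{example}

The proof in \cite{DR} breaks where it lifts a linear binomial from the
Laurent initial ideal to a linear form in $J$. This requires $\inn_w J$
to be saturated, which does not follow from $J$ being saturated.

\section{The asymptotic rank function of a tropical ideal}

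Although the variety does not determine the ranks of small sets of
monomials, it determines the ranks of many large sets to leading order,
up to a common factor. In this section $O$ is a loopless matroid of rank
$d$ on $E$, and $I$ is a tropical ideal over $\BB$ with $V(I)=\B(O)$ as
sets. For a bounded set $X \subseteq \RR^E$ we put
\[ X[\eps,k]:=\{u \in \ZZ^E : \dist(u/k,X)<\eps\}. \]

\begin{lemma} \label{lm:descent}
Let $Q \subseteq P$ be nonempty polytopes in $\RR^E$ such that every
$w \in V(I)$, as a linear function, has the same minimum on $Q$ as on
$P$. Then for each $\eps>0$ and all large $k$, the set $Q[\eps,k]$ spans
$P[\eps/2,k]$ in the matroid of $I$.
\end{lemma}

\begin{proof}
Let $\phi(z):=\dist(z,P)^2+\eta \dist(z,Q)^2$, with $\eta>0$ so small
that $\phi \leq \eps^2$ within distance $\eps/2$ of $P$. If $p$ and $q$
are the points of $P$ and $Q$ nearest to $z$, then $\phi$ is continuously
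differentiable with
\[ w(z):=-\tfrac12 \nabla \phi(z)=(p-z)+\eta(q-z). \]
Suppose that $w(z) \in V(I)$. Then $w(z) \cdot (q'-p) \leq 0$ for some
$q' \in Q$. The nearest points satisfy $(p-z)\cdot(q'-p) \geq 0$ and
$(q-z)\cdot(q'-q) \geq 0$. The first of these gives
$(q-z)\cdot(q'-p) \leq 0$, and then the second gives
$(q-z)\cdot(q-p) \leq 0$. Hence $\|q-z\|^2 \leq (q-z)\cdot(p-z)$, so
$\|q-z\| \leq \|p-z\|$ and $\phi(z) \geq (1+\eta)\dist(z,Q)^2$. It follows
that $w(z) \notin V(I)$ for all $z$ in the compact set
\[ \Omega:=\{z : \phi(z) \leq \eps^2,\ \dist(z,Q) \geq \eps\}. \]

For $z_0 \in \Omega$, choose $f \in I$ whose initial form at $w(z_0)$ is a
monomial; after dividing by it, its exponent is $0$. Since $f$ is Boolean,
each other exponent $v$ of $f$ has $\nabla\phi(z_0) \cdot v<0$. Thus
$\phi(z+v/k)<\phi(z)$ for all $z$ near $z_0$ and all large $k$. Moreover,
every $u \in \ZZ^E$ is spanned by these points $u+v$, because the support
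of $x^uf$ is a union of circuits. By compactness, for large $k$ every
lattice point $u$ with $u/k \in \Omega$ is spanned by lattice points $u'$
with $\phi(u'/k)<\phi(u/k)$. Only finitely many lattice points satisfy
$\phi(u/k) \leq \eps^2$, and induction on this value shows that
$Q[\eps,k]$ spans all of them.
\end{proof}

Fix a Banach limit $\LIM$, that is, a positive, shift-invariant linear
functional on bounded sequences that extends the usual limit.

\begin{definition}
The {\bf asymptotic rank} of a bounded set $X \subseteq \RR^E$ is
\[ \rho(X):=\lim_{\eps \downarrow 0}\ \LIM_{j \to \infty}\
2^{-jd}\, r\bigl(X[\eps,2^j]\bigr). \]
\end{definition}

The sequence is bounded by Theorem~\ref{thm:MR}(2) and translation
invariance, and the outer limit is monotone. Since $X \mapsto X[\eps,k]$
preserves unions, $\rho$ is monotone, vanishes on the empty set, and is
submodular:
\begin{equation} \label{eq:submodular}
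\rho(X \cup Z)+\rho(Y \cup Z) \geq \rho(X \cup Y \cup Z)+\rho(Z).
\end{equation}
It is translation invariant, because $(X+z)[\eps,k]$ lies in a lattice
translate of $X[2\eps,k]$ for large $k$. It satisfies
$\rho(2X)=2^d\rho(X)$, because $(2X)[2\eps,k]=X[\eps,2k]$.

We use the usual language for submodular functions. The quantity
$\rho(X \mid Z):=\rho(X \cup Z)-\rho(Z)$ increases with $X$ and decreases
with $Z$. From now on, $Z$ {\bf spans} $X$ means that $\rho(X \mid Z)=0$.
In that case, adding $X$ to a set containing $Z$ does not change $\rho$.
We call $X$ and $Y$ {\bf skew over} $Z$, written $X \perp Y \mid Z$, if
$\rho(X \mid Y \cup Z)=\rho(X \mid Z)$, and we omit $Z$ when it is empty.
This means equality in \eqref{eq:submodular}, so skewness is symmetric in
$X$ and $Y$ and passes to subsets of either. Directly from the definition,
\begin{equation} \label{eq:chain}
X \perp X' \mid Z \quad\text{and}\quad X \perp Y \mid X' \cup Z
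\quad\Longrightarrow\quad X \perp Y \mid Z.
\end{equation}

\begin{definition}
Let $\beta$ be a basis of $O$. A {\bf move} sends
$u \in \RR^E_{\geq 0}$ to $u+u_e(\bfe_i-\bfe_e)$, where $e \notin \beta$
and $i \in \beta$ lies in the fundamental circuit of $e$. A set is
{\bf adapted} to $\beta$ if it is a finite union of polytopes in
$\RR^E_{\geq 0}$, each closed under all moves.
\end{definition}

A move preserves the coordinate sum on each direct summand of $O$. If $F$
is a flat spanned by $F \cap \beta$, then a move does not decrease $u_F$,
since $e \in F$ forces $i \in F$. We write $\vol_\beta X$ for the Lebesgue
measure of $X \cap \RR^\beta$ in $\RR^\beta$.

\begin{proposition} \label{prop:volume}
There is a constant $\kappa>0$ with the following property. If $X$ is
adapted to a basis $\beta$, then $X \cap \RR^\beta$ spans $X$, and
$\rho(X)=\kappa \vol_\beta X$.
\end{proposition}

\begin{proof}
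Let $P$ be one of the polytopes making up $X$, and let $w \in \B(O)$. For
$e \notin \beta$, the flat $\{i : w_i>w_e\}$ misses $e$, so the
fundamental circuit of $e$ contains some $i \in \beta$ with
$w_i \leq w_e$. The corresponding moves take any point of $P$ into
$P \cap \RR^\beta$ without increasing $w$. So Lemma~\ref{lm:descent}
applies to each pair $P \cap \RR^\beta \subseteq P$, and it gives
$\rho(X)=\rho(Q)$ for $Q:=X \cap \RR^\beta$.

Put $\kappa_\beta:=\rho([0,1]^\beta)$, which is at least $1$ by
Lemma~\ref{lm:independent}. By scaling and translation,
$\rho=\kappa_\beta \vol_\beta$ on dyadic cubes in $\RR^\beta$. Take such a
cube $\Gamma \supseteq Q$. Covering by small dyadic cubes shows that
$\rho \leq \kappa_\beta\vol_\beta$ on both $Q$ and $\Gamma \setminus Q$.
Both bounds are equalities, as
$\rho(\Gamma) \leq \rho(Q)+\rho(\Gamma \setminus Q)$. Finally, the simplex
$\{u \geq 0 : |u| \leq 1\}$ is adapted to every basis, so $\kappa_\beta$
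does not depend on $\beta$.
\end{proof}

We rescale $\rho$ so that $\kappa=1$. For $X,Y,Z$ adapted to one and the
same basis $\beta$, inclusion-exclusion then gives
\begin{equation} \label{eq:skew}
\vol_\beta\bigl((X \cap Y) \setminus Z\bigr)=0
\quad\Longrightarrow\quad X \perp Y \mid Z.
\end{equation}

\section{A Bergman fan that is not realised with any weights}
\label{sec:vamos}

The ground set of $V_8$ is the disjoint union of four pairs $A,B,C,D$. We
abbreviate $A \cup B$ to $AB$, and so on. All $4$-sets are bases except
$AB,AC,AD,BC,BD$, which are flats of rank $3$.

\begin{theorem} \label{thm:vamos}
No tropical ideal has variety equal, as a set, to
$\B(V_8 \oplus U_{2,3})$.
\end{theorem}

Suppose that such an ideal exists. A fan is its own star at the origin,
so by Theorem~\ref{thm:MR}(1) we may assume that the ideal is Boolean.
Let $\rho$ be its rescaled asymptotic rank on $\RR^8 \times \RR^3$.

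Fix $a_1 \in A$, $b_1 \in B$, $c_1 \in C$. We will use the following bases
of $V_8$.
\[
\begin{array}{l|l}
\text{basis} & \text{flats spanned by subsets of it} \\ \hline
\beta_A:=A \cup \{b_1,c_1\} & A,\ AB,\ AC,\ \{c_1\} \\
\beta_B:=B \cup \{a_1,c_1\} & B,\ AB,\ BC,\ \{c_1\} \\
\beta_C:=C \cup \{a_1,b_1\} & C,\ AC,\ BC \\
\beta_D:=D \cup \{a_1,b_1\} & D,\ AD,\ BD \\
CD & C,\ D
\end{array}
\]
Put $\Delta_t:=\{u \in \RR^8_{\geq 0} : |u| \leq t\}$ and
$[F \geq s]_t:=\{u \in \Delta_t : u_F \geq s\}$. The latter polytope is
adapted to each basis in whose row $F$ appears.

For the summand $U_{2,3}$, put
\[ W:=\{v \in \RR^3_{\geq 0} : |v| \leq 2\}, \qquad
W_i:=\{v \in W : 2v_i \geq |v|\} \quad (i=1,2,3), \]
and write $X^i:=X \times W_i$ for $X \subseteq \RR^8$. If $i \neq j$, then
$W,W_i,W_j$ are adapted to the basis $\{i,j\}$, and in the plane
$\RR^{\{i,j\}}$ the last two cut the first into halves of area $1$. So if
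$X$ is adapted to a basis $\beta$ of $V_8$ and $\{i,j,l\}=\{1,2,3\}$,
Proposition~\ref{prop:volume} gives
\begin{equation} \label{eq:three}
\rho(X^i)=\vol_\beta X, \qquad X^i \perp X^j, \qquad
X^i \cup X^j \text{ spans } X^l.
\end{equation}

The next lemma uses the basis $CD$ and the four flats $AC,BC,AD,BD$. The
flat $AB$ will then yield the contradiction.

\begin{lemma} \label{lm:skew}
Let $t>0$, $X:=[A \geq 3t/4]_t$, and $Y:=[B \geq 3t/4]_t$. Then
$X^1 \perp Y^1$.
\end{lemma}

\begin{proof}
We drop the subscript $t$. Put $T:=X^1 \cup Y^2$, $G:=[C \geq t/2]$, and
$H:=[D \geq t/2]$. By \eqref{eq:three}, each of $Y^1$ and $Y^2$ spans the
other once $\Delta^3$ is added, and $\Delta^1 \perp \Delta^3$. Hence
\begin{equation} \label{eq:sigma}
\tau:=\rho(T \mid \Delta^3)=\rho(X^1 \cup Y^1).
\end{equation}

We claim that $T \perp \Delta^3 \mid G^3$. It suffices to prove this for
the larger set $\hat T:=\hat X^1 \cup \hat Y^2$, where
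$\hat X:=[AC \geq 3t/4]$ and $\hat Y:=[BC \geq 3t/4]$ are both adapted to
$\beta_C$. The argument for \eqref{eq:sigma} gives
$\rho(\hat T \mid \Delta^3)=\vol_{\beta_C}(\hat X \cup \hat Y)$. Since
$u_{AC}+u_{BC} \leq t+u_C$ on $\Delta$, we have
$\hat X \cap \hat Y \subseteq G$. So $\hat X^1 \cup G^3$ spans
$(\hat X \cap \hat Y)^2$ by \eqref{eq:three}. The polytope
$S:=\{u \in \hat Y \cap \RR^{\beta_C} : u_{AC} \leq 3t/4\}$ is fixed by all
moves, and $(\hat X \cap \hat Y)^2 \cup S^2$ spans $\hat Y^2$ by
Proposition~\ref{prop:volume}. Therefore
\[ \rho(\hat T \mid G^3) \leq \rho(\hat X^1)+\rho(S^2)
=\vol_{\beta_C}(\hat X \cup \hat Y)=\rho(\hat T \mid \Delta^3). \]
The reverse inequality holds as $G \subseteq \Delta$, and the claim is
proved.

Thus $\rho(T \mid G^3)=\tau$. Exchanging $C$ and $D$ gives
$\rho(T \mid H^3)=\tau$. Also $G^3 \perp H^3$, by \eqref{eq:skew} with the
basis $CD$. Subtracting $\rho(G^3)+\rho(H^3)=\rho(G^3 \cup H^3)$ from both
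sides of
\[ \rho(T \cup G^3)+\rho(T \cup H^3) \geq
\rho(T)+\rho(T \cup G^3 \cup H^3), \]
we obtain
$2\tau \geq \rho(T)+\rho(T \mid G^3 \cup H^3) \geq \rho(T)+\tau$. Since
$\Delta^1 \perp \Delta^2$ and $\rho(Y^2)=\rho(Y^1)$, we conclude that
\[ \rho(X^1 \cup Y^1)=\tau \geq \rho(T)=\rho(X^1)+\rho(Y^1). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vamos}]
From here on, a set $X \subseteq \RR^8$ stands for $X^1$. Fix an integer
$n \geq 12$; all brackets have subscript $n$. Put
\[ Y:=[C \geq n-1], \qquad Z_t:=\{u \in \Delta_n : u_{CD} \leq n-t\}. \]
As $u_{CD}=|u|-u_{AB}$, the set $Z_t$ is adapted to $\beta_A$ and to
$\beta_B$. On both $\RR^{\beta_A}$ and $\RR^{\beta_B}$ we have
$u_{CD}=u_{c_1}$. We will show that
\begin{equation} \label{eq:step}
\rho(Y \mid Z_t) \leq \rho(Y \mid Z_{t-1}) \qquad
\text{for } 12 \leq t \leq n.
\end{equation}
Put $X:=[A \geq t-2]$ and $X':=[B \geq t-3]$. Three skewness relations
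hold.
\begin{enumerate}
\item $X \perp X' \mid Z_t$. The set $K:=[\{c_1\} \geq n-t]$ equals
$\Delta_t+(n-t)\bfe_{c_1}$, and $t-3 \geq 3t/4$. So $X \cap K$ and
$X' \cap K$ are skew by Lemma~\ref{lm:skew} and translation invariance.
They remain skew over $Z_t$, because $K \perp Z_t$ by \eqref{eq:skew} with
$\beta_A$. Finally, $(X \cap K) \cup Z_t$ contains $X \cap \RR^{\beta_A}$
and hence spans $X$. In the same way, using $\beta_B$, the set
$(X' \cap K) \cup Z_t$ spans $X'$.
\item $X \perp Y \mid X' \cup Z_t$. The larger sets $[AB \geq t-2]$ and
$[BC \geq n-1]$ intersect inside $X'$, since $u_{AB}+u_{BC} \leq n+u_B$.
Apply \eqref{eq:skew} with $\beta_B$.
\item $Z_{t-1} \perp Y \mid X$. The sets $Z_{t-1}$ and
$[AC \geq n-1] \supseteq Y$ intersect inside $X$, since
$u_A \geq u_{AC}-u_{CD}$. Apply \eqref{eq:skew} with $\beta_A$.
\end{enumerate}
By \eqref{eq:chain}, (1) and (2) give $X \perp Y \mid Z_t$. Together with
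(3), this proves \eqref{eq:step}:
\[ \rho(Y \mid Z_t)=\rho(Y \mid X \cup Z_t) \leq \rho(Y \mid X)
=\rho(Y \mid X \cup Z_{t-1}) \leq \rho(Y \mid Z_{t-1}). \]

Computing volumes in $\RR^{\beta_A}$, we find $\rho(Z_n)=0$ and
$\rho(\Delta_n \mid Z_{11})=11^4/24$. Hence
\[ \rho(Y)=\rho(Y \mid Z_n) \leq \rho(Y \mid Z_{11}) \leq 11^4/24. \]
Computing in $\RR^{CD}$ instead, we find
\[ \rho(Y)=\int_{n-1}^n s \cdot \frac{(n-s)^2}{2}\, ds
\geq \frac{n-1}{6}. \]
For large $n$ these bounds contradict each other.
\end{proof}

Realisability as a set passes to minors, as observed by Anderson
\cite{And}. This extends the theorem as follows.

\begin{corollary} \label{cor:minor}
If $M$ has a $V_8$-minor, then Statement~\ref{st:DR} holds for every $N$,
even with arbitrary weights.
\end{corollary}

\begin{proof}
If $N$ has no circuit of size at least $3$, then it is a direct sum of $b$
parallel classes. A direct sum of $b$ copies of $M$, with elements
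repeated in parallel, is then a quasi-product of rank $ab$, and there is
nothing to prove. Otherwise $O:=M \oplus N$ has a minor
$(O/F)|S \cong V_8 \oplus U_{2,3}$. As this minor is loopless, we may take
$F$ to be a flat. The star of $\B(O)$ at $\bfe_F$ is
$\B(O|F) \times \B(O/F)$, and its projection to $\RR^S$ is $\B((O/F)|S)$.
By parts (1) and (3) of Theorem~\ref{thm:MR}, a tropical ideal with variety
$\B(O)$ would therefore contradict Theorem~\ref{thm:vamos}.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

In Example~\ref{ex:point} the missing linear form appears once the ideal
is enlarged by discarding the point. If such an enlargement always
existed, Theorem~\ref{thm:linear} would give all of
Statement~\ref{st:DR}. The next example, which uses the standard device
of placing generic points on flats, shows that it need not exist.

\begin{example}
Let $L:=\CC(\xi_u : u \in \ZZ^3)$ with independent transcendentals
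$\xi_u$, let $(\ell_1,\ell_2,\ell_3):=(s,t,s+t)$, and put
\[ p_u:=\ell_1^{u_1}\ell_2^{u_2}\ell_3^{u_3}\,(s+\xi_u t) \in L(s,t). \]
The matroid of the $p_u$ over $L$ is translation invariant, since shifting
the indices of the $\xi_u$ is an automorphism of $L$. So the supports of
the linear relations among the $p_u$ form a homogeneous tropical ideal $J$
over $\BB$. A $3 \times 3$ determinant shows that
\begin{equation} \label{eq:basis}
p_{u+\bfe_1},\ p_{u+\bfe_2},\ p_{u+\bfe_3}
\quad\text{is a basis of}\quad \ell^u L[s,t]_2.
\end{equation}
Hence each $x_i^2$ is spanned by the other quadratic monomials, which
gives $V(J) \subseteq \B(U_{2,3})$. Equality holds because $p_u$ has order
exactly $u_i$ along $\ell_i$.

By \eqref{eq:basis}, the $p_v$ with $|v|=|u|$ and $v_i>u_i$ span all forms
of degree $|u|+1$ in $L[s,t,(\ell_1\ell_2\ell_3)^{-1}]$ of order greater
than $u_i$ along $\ell_i$. These have codimension one among the forms of
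order at least $u_i$. So any two monomials with the same degree and the
same exponent of $x_i$ are parallel in the matroid of $\inn_{\bfe_i}J$,
and all weights are $1$.

By \eqref{eq:basis} once more, the six monomials $x_1^3x_j$ and
$x_2^3x_j$, $j=1,2,3$, span all quartic monomials in the matroid of $J$.
They do so in the matroid of any tropical ideal $J' \supseteq J$ as well.
If the variables have rank at most $2$ for $J'$, then the quartic
monomials have rank at most $4$. The five quartic monomials in $x_1,x_2$
are then dependent, and $V(J') \not\supseteq \B(U_{2,3})$ by
Lemma~\ref{lm:independent}.
\end{example}

Thus a proof of Statement~\ref{st:DR} for all pairs has to deal with
ideals that cannot be made to contain the expected linear forms. The
function $\rho$ applies to such ideals, but it is real-valued, and we do
not know how to extract a quasi-product from it.

\begin{question}
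If $\B(O)$ with weights one is the variety of a tropical ideal, is it also
the variety of a tropical ideal in which the variables have the same rank
as $O$?
\end{question}

By Theorem~\ref{thm:linear}, a positive answer gives
Statement~\ref{st:DR} in full.

\end{document}
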